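\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal inductive systems in positive characteristic]{Minimal inductive systems of $\Sp(\infty)$ and $\Spin(\infty)$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
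We classify the minimal inductive systems of modular representations of the symplectic and spinor groups in every defining characteristic, and determine the maximal ideals of the corresponding group algebras and hyperalgebras. We also complete the classification of inductive systems with bounded weight multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

The two-sided ideals in the group algebra of a locally finite group are closely tied to the branching rules for its finite subgroups. Zalesskii expressed this by the notion of an inductive system, a family of finite sets of simple modules which is compatible with restriction \cite{Z}. For the natural chains of classical groups in characteristic zero, Zhilinskii found all inductive systems \cite{Zh}, and the only minimal ones are the trivial and the spinor systems. In characteristic $p>0$ the branching rules are unknown in general. The first problem there is to find the minimal systems, which correspond to maximal ideals.

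We solve this problem for the groups of types $B$, $C$, $D$ and for every $p$. The answer is given in terms of base $p$ digits. Each minimal system is generated by the simple modules $L(a\omega_n)$, where $\omega_n$ is the last fundamental weight and $a\geq 0$ is a unique integer independent of the rank $n$. For $p=2$ every $a$ occurs. For odd $p$, an integer $a$ occurs if and only if none of its digits equals $p-1$ in the symplectic case, or $2$ in the spinor case. We obtain parallel descriptions of the maximal ideals of the hyperalgebras, and of the group algebras of the groups of points over any algebraic extension of $\F_p$. For example, if $q=p^f$ is odd, the group algebra of $\Sp(\infty,\F_q)$ over $\overline{\F}_p$ has exactly $(p-1)^f$ maximal ideals. They are the radicals of the traces $g\mapsto\det((1+g)/2)^a$ for the allowed integers $a<q$.

The problem goes back to the 1990s. Baranov and Kleshchev determined the maximal ideals for the finitary symmetric and alternating groups in odd characteristic \cite{BK}. Baranov and Suprunenko then classified the minimal and the minimal nontrivial systems for algebraic and finite groups of type $A$ \cite{BS1}. For symplectic groups, systems with no analogue in characteristic zero were found in \cite{ZS} and \cite{BS2}. Baranov, Osinovskaya and Suprunenko point to the remaining classical types as a much harder question \cite{BOS}, and to our knowledge it has stayed open. The same paper classifies the systems with bounded weight multiplicities, except for symplectic groups with $p=3,5,7$. We settle these cases as well.

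Our method for bounded systems comes from the classification, by Grantcharov and Penkov, of the simple bounded weight modules of the complex Lie algebras $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$ \cite{GP}. They apply the Gelfand--Tsetlin rule repeatedly, starting from a very large rank, and show that a bound independent of the rank forces the highest weight to be constant along a long stretch. The few surviving modules are then studied in explicit models. We observe that this kind of argument needs only a small part of the branching rule, and that this part holds in every characteristic. The same part of the rule reduces the problem of minimal systems to the weights $a\omega_n$. To compare the systems they generate, we use skew Howe duality and modules of dimension divisible by $p$. This combination is due to Mathieu and Papadopoulo \cite{MP}; see also \cite{AR}, \cite{F}, and, for a related appearance of base $p$ digits, \cite{BEEO}. In the symplectic case we need it also when $p$ is less than the Coxeter number of the dual group.

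The paper is arranged in the following way. Section 2 gathers what we need about groups of finite rank, and Section 3 introduces inductive systems. Section 4 contains the reduction to the weights $a\omega_n$. Minimal systems are classified in Section 5, and bounded systems of $\Sp(\infty)$ in Section 6. Section 7 describes the maximal ideals.

\section{Background on modules of $\Sp(2n)$, $\Spin(2n+1)$, $\Spin(2n)$}

\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic $p>0$. Modules of algebraic groups are rational and finite dimensional. Let $G_n$ be $\Sp(2n)$ (type $C$) or $\Spin(2n+1)$ (type $B$), with natural module $V$. We write weights as $\lambda=(\lambda_1,\dots,\lambda_n)=\sum\lambda_i\ve_i$, and a weight is dominant if $\lambda_1\geq\dots\geq\lambda_n\geq0$. The simple module of highest weight $\lambda$ is $L(\lambda)$, the Weyl character is $\chi(\lambda)$, and $M^{[j]}$ is the $j$-th Frobenius twist of $M$. We write $M\prec M'$ if $M$ is a composition factor of the restriction of $M'$.

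The symbol $x^{(m)}$ stands for $x,\dots,x$ ($m$ times). Thus $\omega_n=(1^{(n)})$ in type $C$ and $\omega_n=((\frac12)^{(n)})$ in type $B$. The \emph{level} of $\lambda$, or of $L(\lambda)$, is $\lambda_1$ in type $C$ and $2\lambda_1$ in type $B$. So $a\omega_n$ has level $a$. For a power $q$ of $p$, a dominant weight is \emph{$q$-restricted} if its coefficients with respect to the fundamental weights are less than $q$. This holds whenever its level is less than $q$.

For odd $p$ we put
$$
a_*:=\begin{cases}p-1&\text{in type }C,\\ 2&\text{in type }B,\end{cases}
\qquad \cD:=\{0,1,\dots,p-1\}\setminus\{a_*\}.
$$
For $p=2$ we put $\cD:=\{0,1\}$.

\subsection{Generalities}\label{ss-gen}
We use the following facts from \cite{J} and \cite{St}. All simple $G_n$-modules are self-dual. If the weights $\lambda^j$ are $p$-restricted, then
\begin{equation}\label{eq-st}
L\Big(\sum_j p^j\lambda^j\Big)\simeq\bigotimes_j L(\lambda^j)^{[j]}.
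\end{equation}
The modules $L(\lambda)$ with $p^r$-restricted $\lambda$ give, without repetition, all simple modules of the finite group $G_n(\F_{p^r})$. The same is true for the distribution algebra $U_{n,r}$ of the $r$-th Frobenius kernel of $G_n$. Up to a shift of grading, they are also all simple $U_{n,r}$-modules graded by the weight lattice. The algebra $U_{n,1}$ is the restricted enveloping algebra of the Lie algebra of $G_n$.

Let $p$ be odd, and consider a connected group of type $B$, $C$ or $D$, with half-sum of positive roots $\rho$. The \emph{residue} of $\lambda$, of $L(\lambda)$ and of $\chi(\lambda)$ is the multiset of images of the coordinates of $\lambda+\rho$ in $\F_p/\{\pm1\}$. By the linkage principle, each module is canonically the direct sum, over all residues, of its largest submodules whose composition factors have that residue. Moreover, the simple characters and the Weyl characters of a given residue have the same $\Z$-span.

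\subsection{A part of the branching rule}
For a subset $I\subset\{1,\dots,N\}$ with $n$ elements, let $G_I\subset G_N$ be generated by the root subgroups whose roots lie in the span of the $\ve_i$, $i\in I$. These subgroups are all conjugate, and each gives the natural embedding $G_n\subset G_N$. Let $\lambda_I$ be the subsequence of $\lambda$ indexed by $I$.

\begin{lem}\label{lem-del}
We have $L(\lambda_I)\prec L(\lambda)$. If $M\prec L(\lambda)$, then the level of $M$ is at most that of $\lambda$.
\end{lem}
\begin{proof}
A highest weight vector of $L(\lambda)$ generates a highest weight $G_I$-module of highest weight $\lambda_I$. For the second claim, every weight $\mu$ of $L(\lambda)$ satisfies $|\mu_i|\leq\lambda_1$ for all $i$.
\end{proof}

\subsection{Some small modules}\label{ss-small}
The following facts are known.
\begin{itemize}
\item[(a)] In type $B$, and in type $C$ for $p=2$, the weights of $L(\omega_n)$ form one Weyl group orbit. Hence the restriction of $L(\omega_N)$ to $G_n$ has no composition factor other than $L(\omega_n)$.
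\item[(b)] In type $B$ for odd $p$, we have $L(2\omega_n)\simeq\Lambda^nV$ \cite[(8.1)]{Se}.
\item[(c)] In type $C$ for odd $p$ and $n\geq2$, we have $L((p-1)\omega_n-\ve_n)\simeq\overline S^{(p-1)n-1}V$. Here $\overline S^{\,\cdot}V$ is the symmetric algebra of $V$ modulo the $p$-th powers of vectors \cite[(8.1)]{Se}.
\item[(d)] In type $C$ for odd $p$, the two \emph{Weil modules} $L(\frac{p-1}2\omega_n)$ and $L(\frac{p-1}2\omega_n-\ve_n)$ have one-dimensional weight spaces. The composition factors of the restriction of either one to $G_{n-1}$ are the two Weil modules of $G_{n-1}$ \cite{ZS}.
\end{itemize}

\begin{lem}\label{lem-exc}
Let $p$ be odd. For $N$ large compared to $n$, the $G_n$-modules $L(0)$ and $L(\ve_1)$ are composition factors of $L(a_*\omega_N)$.
\end{lem}
\begin{proof}
Over $G_n$, the natural module of $G_N$ is the sum of $V$ and a trivial module of dimension $2(N-n)$. So, for large $N$, the $G_N$-modules in (b) and (c) have $k$ and $V$ as $G_n$-summands. This settles type $B$.

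In type $C$ it remains to show that $L((p-1)\omega_N-\ve_N)\prec L(\lambda)$ for $\lambda=(p-1)\omega_{N+1}$. The value of $\lambda$ on the coroot of $\ve_N+\ve_{N+1}$ is $2(p-1)$, which is prime to $p$. Thus $L(\lambda)$ has a nonzero vector of weight $\lambda-\ve_N-\ve_{N+1}$. Adding a positive multiple of a positive root of $G_{\{1,\dots,N\}}$ to this weight makes some coordinate exceed $p-1$. Hence the vector is a highest weight vector for this subgroup.
\end{proof}

\subsection{Negligible modules}
Let $H$ be an algebraic group. An $H$-module is \emph{negligible} if each of its indecomposable summands has dimension divisible by $p$. For an $H$-module $Y$, let $Y^\natural$ be the image of the invariants $Y^H$ in the coinvariants $Y_H$. This is an additive functor of $Y$. The next lemma is standard, cf.\ \cite{BC}.

\begin{lem}\label{lem-negl}
If $E$ is negligible, then $(E\otimes Y)^\natural=0$ for every $Y$.
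\end{lem}
\begin{proof}
We may assume that $E$ is indecomposable. A composition of $H$-maps $k\to E\otimes Y\to k$ equals the trace of the associated composition $E\to Y^*\to E$. The latter is a scalar plus a nilpotent operator, so its trace is zero.
\end{proof}

Now let $p$ be odd, and let $H=\Sp(2a)$ with $1\leq a<p$, or $H=\SO(a)$ with $3\leq a<p$. For a weight $\mu$ of $H$, let $s(\mu)$ be the number of positive roots $\alpha$ such that $p$ divides $\langle\mu+\rho,\alpha^\vee\rangle$. This number depends only on the residue of $\mu$. Its use below is familiar from the theory of support varieties \cite{NPV}.

\begin{lem}\label{lem-sing}
Suppose that $s(\mu)>s(0)$, and that $\ch E$ is an integral combination of Weyl characters with the residue of $\mu$. Then $E$ is negligible.
\end{lem}
\begin{proof}
The numbers $\langle\rho,\alpha^\vee\rangle$ are less than $p^2$. So the denominator in Weyl's dimension formula has $p$-adic valuation $s(0)$, and every Weyl character with the residue of $\mu$ has degree divisible by $p$. By Subsection \ref{ss-gen}, every composition factor of $E$ has dimension divisible by $p$.
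\end{proof}

\subsection{Skew Howe duality}\label{ss-howe}
Let $p$, $a$ and $H$ be as above, with $H=\Sp(2a)$ in type $C$ and $H=\SO(a)$ in type $B$. Let $X$ be the natural $H$-module, and let $m$ be the rank of $H$. For $n\geq3$ put $\widehat G_n:=\Sp(2n)$ in type $C$ and $\widehat G_n:=\Spin(2n)$ in type $B$. In both cases $\widehat G_n\subset G_n\subset\widehat G_{n+1}$.

The tensor product of $X$ with the natural $\widehat G_n$-module is an orthogonal space. Its spin module
$$
F_n:=\Lambda^\cdot(X\otimes k^n)=(\Lambda^\cdot X)^{\otimes n}
$$
is a $\widehat G_n\times H$-module, with the obvious action of $H$; see \cite{Ho} and \cite{AR}. The subspace $\bigotimes_i\Lambda^{d_i}X$ is the $\widehat G_n$-weight space of weight $(\frac12\dim X-d_i)_i$. For $i\neq j$, a root vector $E_{ij}$ of the root $\ve_i-\ve_j$ acts as the derivation which moves the $i$-th copy of $X$ to the $j$-th. A root vector $P_{ij}$ of $\ve_i+\ve_j$ contracts these two copies by the form. A root vector $Q_{ij}$ of $-\ve_i-\ve_j$ multiplies by the invariant tensor in these two copies. For $N\geq n$,
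\begin{equation}\label{eq-F}
F_N\simeq F_n\otimes(\Lambda^\cdot X)^{\otimes(N-n)}
\end{equation}
as a $\widehat G_n\times H$-module, where $\widehat G_n$ acts on the first factor only.

Let $A_n$ be the span of the image of $\widehat G_n$ in $\End F_n$. This algebra contains the root vectors and the projections onto weight spaces, and it commutes with $H$.

From the duality itself we need only an identity of characters, which does not depend on $p$ \cite[\S3.8]{Ho}.

\begin{prop}\label{prop-howe}
The character of $F_n$ is an integral combination of products $\chi(\lambda)\chi(\mu)$, where $\lambda$ is a weight of $\widehat G_n$ and $\mu$ is a weight of $H$. In each product, the absolute values of the coordinates of $\lambda+\rho$ and of $\mu+\rho$ together form the set
$$
\{1,\dots,n+m\},\qquad\{\tfrac12,\dots,n+m-\tfrac12\},\qquad\{0,\dots,n+m-1\}
$$
for $H=\Sp(2m)$, $\SO(2m+1)$, $\SO(2m)$, respectively.
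\end{prop}

\section{Inductive systems of $\Sp(\infty)$ and $\Spin(\infty)$}

\begin{defn}
Let $\{R_i\}$ be a family of groups, or of unital algebras, directed by inclusion. An \emph{inductive system} $\Phi$ assigns to each $i$ a nonempty finite set $\Phi_i$ of isomorphism classes of finite-dimensional simple $R_i$-modules, in such a way that
$$
\Phi_i=\{M\mid M\prec M'\text{ for some }M'\in\Phi_j\}\quad\text{whenever }R_i\subset R_j.
$$
It is \emph{minimal} if it contains no other inductive system.
\end{defn}

By an inductive system of $G=\Sp(\infty)$ or $G=\Spin(\infty)$ we mean one for the chain of algebraic groups $G_n$. Since $\Spin(2n)\subset\Spin(2n+1)\subset\Spin(2n+2)$, restriction gives an inclusion-preserving bijection between the systems of types $B$ and $D$. So type $D$ needs no separate treatment.

The next lemma is due to Zalesskii \cite{Z}. We include its short proof.

\begin{lem}\label{lem-ideal}
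Let $R$ be a directed union of finite-dimensional unital subalgebras $R_i$. Then
$$
\Theta\mapsto I(\Theta):=\{x\in R\mid x\text{ annihilates all modules in }\Theta_i\text{ for all large }i\}
$$
is a bijection from the minimal inductive systems to the maximal two-sided ideals of $R$.
\end{lem}
\begin{proof}
For any system $\Theta$, the set $I(\Theta)$ is a proper ideal. For any proper ideal $J$, the simple modules of the algebras $R_i/(J\cap R_i)$ form an inductive system $\Theta(J)$. Clearly $\Theta\subset\Theta(J)$ implies $J\subset I(\Theta)$, and $\Theta\subset\Theta(I(\Theta))$.

The last inclusion is an equality. Indeed, let $e\in R_i$ be a primitive idempotent belonging to a simple module outside $\Theta_i$. For $R_j\supset R_i$, it kills all $R_i$-composition factors of the modules in $\Theta_j$. Being idempotent, it kills these modules, so $e\in I(\Theta)$.

If $J$ is maximal and $\Theta\subset\Theta(J)$, we get $J=I(\Theta)$ and $\Theta=\Theta(J)$. If $\Theta$ is minimal and $J\supset I(\Theta)$ is proper, we get $\Theta(J)=\Theta$ and $J=I(\Theta)$.
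\end{proof}

\begin{defn}
For $a\in\Z_{\geq0}$, let $\Phi(a)_n$ be the set of simple $G_n$-modules $M$ such that $M\prec L(a\omega_N)$ for some $N\geq n$.
\end{defn}

By Lemma \ref{lem-del}, we have $L(a\omega_N)\prec L(a\omega_{N+1})$, and the largest level in $\Phi(a)_n$ is $a$. Hence the $\Phi(a)$ are pairwise distinct inductive systems. The system $\Phi(0)$ is \emph{trivial}. Another inductive system is given by $\cL_n:=\{L(0),L(\ve_1)\}$.

\begin{lem}\label{lem-digits}
Let $a=\sum a_jp^j$ and $b=\sum b_jp^j$ be base $p$ expansions. Then $\Phi(a)_n$ consists of the modules $\bigotimes_jM_j^{[j]}$ with $M_j\in\Phi(a_j)_n$. Moreover, $\Phi(b)\subset\Phi(a)$ if and only if $\Phi(b_j)\subset\Phi(a_j)$ for all $j$.
\end{lem}
\begin{proof}
We have $L(a\omega_N)\simeq\bigotimes_jL(a_j\omega_N)^{[j]}$. The modules $M_j$ have level less than $p$, so they are $p$-restricted. By \eqref{eq-st}, the product $\bigotimes_jM_j^{[j]}$ is simple and determines its factors.
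\end{proof}

\section{General facts on inductive systems}

The results of this section play the role of \cite[Proposition 4.5]{GP}.

\begin{prop}\label{prop-alg}
Every inductive system $\Phi$ of $G$ contains $\Phi(a)$ for some $a$.
\end{prop}
\begin{proof}
If $L(\lambda)\in\Phi_N$, then $L(\lambda_1)\in\Phi_1$. Since $\Phi_1$ is finite, the coordinates of all highest weights in $\Phi$ lie in one finite set. So, for $N$ large compared to $n$, some $n$ coordinates of $\lambda$ are equal. By Lemma \ref{lem-del}, $L(a\omega_n)\in\Phi_n$ for some $a$ in a fixed finite set. One value of $a$ occurs for infinitely many $n$.
\end{proof}

For finite groups the levels need not be bounded, as the Steinberg modules show. The conclusion holds nevertheless.

\begin{prop}\label{prop-fin}
Let $\Theta$ be an inductive system for the groups $G_n(\F_q)$, $n\geq1$. Then there is $a<q$ such that $L(a\omega_n)\in\Theta_n$ for all $n$.
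\end{prop}
\begin{proof}
Call a dominant weight $\lambda$ of $G_n$ \emph{good} if all composition factors of $L(\lambda)$ over $G_n(\F_q)$ belong to $\Theta_n$. Subsequences of good weights are good, by Lemma \ref{lem-del}. If $\lambda=\sum q^j\lambda^j$ with $q$-restricted $\lambda^j$, then $L(\lambda)\simeq\bigotimes_jL(\lambda^j)$ over $G_n(\F_q)$. Thus, if $\lambda$ is good, so is the highest weight of each $G_n$-composition factor of $\bigotimes_jL(\lambda^j)$. In particular $\sum\lambda^j$ is good. The passage from $\lambda$ to $\sum\lambda^j$ replaces the coefficient of each fundamental weight by the sum of its base $q$ digits.

Fix $N$, and take a good weight of rank at least $(q-1)N^2$. It has $N^2$ coordinates whose differences are divisible by $q-1$. Among them there are $N$ equal ones or $N$ distinct ones. Pass to this subsequence, and take digit sums until the weight is $q$-restricted. We obtain a good weight
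$$
a\omega_N\qquad\text{or}\qquad a\omega_N+(q-1)\delta_N,
$$
where $0\leq a<q$ and $\delta_N:=(N-1,\dots,1,0)$. One of the two forms occurs, with the same $a$, for infinitely many $N$. If it is the first, we are done.

Suppose it is the second. Taking subsequences, we see that $a\omega_n+(q-1)\nu$ is good for every strictly decreasing $\nu\in\Z_{\geq0}^n$. Choose $\nu=(q+q^2)\delta_n$, and put $Y:=L((q-1)\delta_n)$. Then all composition factors of $L(a\omega_n)\otimes Y\otimes Y$ have good highest weights. As $Y$ is self-dual, $L(a\omega_n)$ is one of them.
\end{proof}

\section{Classification of minimal inductive systems}

\begin{thm}\label{thm-min}
Let $G=\Sp(\infty)$ or $\Spin(\infty)$. The minimal inductive systems of $G$ are precisely the systems $\Phi(a)$, where $a$ runs over the nonnegative integers all of whose base $p$ digits belong to $\cD$.
\end{thm}

The theorem will follow from the next statement, whose proof occupies three subsections.

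\begin{prop}\label{prop-key}
If $a\in\cD$ and $\Phi(b)\subset\Phi(a)$, then $b=a$.
\end{prop}

Comparing levels gives $b\leq a$. We assume that $b<a$ and look for a contradiction. By Subsection \ref{ss-small}(a), the prime $p$ is odd, and $a\geq3$ in type $B$. In type $B$ we also have $b\equiv a\pmod2$, since the weights of $L(a\omega_N)$ have coordinates in $\frac a2+\Z$. We use the notation of Subsection \ref{ss-howe}.

\subsection{A necessary condition}
For $n\geq3$, let $\widehat L_n$ be the simple $\widehat G_n$-module of highest weight $b\omega_n$.

\begin{lem}\label{lem-kill}
The module $\widehat L_n$ is an $A_n$-module. If $e\in A_n$ is an idempotent such that the $H$-module $eF_n$ is negligible, then $e\widehat L_n=0$.
\end{lem}
\begin{proof}
The group $\widehat G_N$ acts on $F_N^\natural$. The weight space of $F_N$ of weight $a\omega_N$ is a trivial $H$-summand, so it survives in $F_N^\natural$. All coordinates of this weight have the largest possible value. It therefore gives a highest weight vector for $G_{N-1}\subset\widehat G_N$. For large $N$ our assumption yields
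$$
\widehat L_n\prec L(b\omega_n)\prec L(a\omega_{N-1})\prec F_N^\natural.
$$
By \eqref{eq-F}, the action of $\widehat G_n$ on $F_N^\natural$ factors through $A_n$. Finally,
$$
eF_N^\natural=\big(eF_n\otimes(\Lambda^\cdot X)^{\otimes(N-n)}\big)^\natural=0
$$
by Lemma \ref{lem-negl}.
\end{proof}

Put $r:=a-b$ in type $C$ and $r:=(a-b)/2$ in type $B$. Consider the weights $\mu_n:=(n^{(r)},0^{(m-r)})$ of $H$, for $n\in\Z$.

\begin{lem}\label{lem-nec}
We have $s(\mu_n)\leq s(0)$ for all $n\in\Z$.
\end{lem}
\begin{proof}
Since $s(\mu_n)$ depends only on $n$ modulo $p$, we may assume that $n\geq3$. Let $e\in A_n$ be the central idempotent which projects each $A_n$-module onto its summand with the residue of $b\omega_n$. Then $e\widehat L_n\neq0$.

In the set displayed in Proposition \ref{prop-howe}, the coordinates of $b\omega_n+\rho$ form an interval of $n$ elements, with $r$ elements above it. Its complement is the set of coordinates of $\mu_n+\rho$. Hence, in each product $\chi(\lambda)\chi(\mu)$ which contributes to $\ch eF_n$, the weight $\mu$ has the residue of $\mu_n$. If $s(\mu_n)>s(0)$, then $eF_n$ is negligible by Lemma \ref{lem-sing}, contrary to Lemma \ref{lem-kill}.
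\end{proof}

\subsection{The case of $\Spin(\infty)$}
Here $H=\SO(a)$ with $3\leq a<p$. All numbers $\langle\rho,\alpha^\vee\rangle$ are less than $p$, so $s(0)=0$. As $H$ is semisimple and $\mu_1\neq0$, there is a positive root $\alpha$ with $\langle\mu_1,\alpha^\vee\rangle\in\{1,2\}$. Thus $p$ divides $\langle\mu_n+\rho,\alpha^\vee\rangle$ for some $n$. This contradicts Lemma \ref{lem-nec}.

\subsection{The case of $\Sp(\infty)$}
Here $H=\Sp(2a)$ and $0\leq b<a\leq p-2$. The following two lemmas contradict Lemma \ref{lem-nec} and Lemma \ref{lem-kill}, respectively.

\begin{lem}\label{lem-count}
If $(a,b)\neq(\frac{p+1}2,\frac{p-1}2)$, then $s(\mu_n)>s(0)$ for some $n\in\Z$.
\end{lem}
\begin{proof}
Let $J:=\{b+1,\dots,a\}$. The coordinates of $\mu_n+\rho$ are the elements of $J+n$ together with $1,\dots,b$. The number $s(\mu_n)$ counts those coordinates, and those sums and differences of two coordinates, which are divisible by $p$.

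Suppose first that $a+b>p$. Passing from $n=0$ to $n=-1$ keeps the coordinates $1,\dots,a-1$ and replaces $a$ by $b$. The coordinate $a$ contributes only once, through its sum with $p-a$. The new coordinate $b$ contributes twice, through its difference with $b$ and its sum with $p-b\leq a-1$. Hence $s(\mu_{-1})>s(0)$.

Now let $a+b\leq p$. Up to a constant, $s(\mu_n)$ equals $f(n)+g(n)$, where
\begin{align*}
f(n)&:=\#\{(j,i)\mid j\in J+n,\ -b\leq i\leq b,\ j+i\in p\Z\},\\
g(n)&:=\#\{(j,j')\mid j,j'\in J+n,\ j<j',\ j+j'\in p\Z\}.
\end{align*}
We have $g(0)\leq\lfloor r/2\rfloor$. Also $f(0)=1$ if $a+b=p$, and $f(0)=0$ otherwise.

If $r=2t+1$, choose $n$ with $J+n=\{-t,\dots,t\}$. Then $g(n)\geq t$ and $f(n)\geq1$, which suffices if $a+b<p$. If $a+b=p$, then $b\geq2$, and $t\geq1$ by the hypothesis on $(a,b)$. In that case $f(n)\geq3$.

If $r=2t$, then $a+b$ is even and $f(0)=0$. Choose $n$ with $J+n=\{1-t,\dots,t\}$. Then $g(n)\geq t-1$. If $b\geq1$, then $f(n)\geq2$, which suffices. If $b=0$, then $f(n)\geq1$, and $g(0)<t$ because $1\in J$ and $p-1\notin J$.
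\end{proof}

\begin{lem}\label{lem-special}
If $(a,b)=(\frac{p+1}2,\frac{p-1}2)$, then there is an idempotent $e\in A_p$ such that $eF_p$ is negligible and $e\widehat L_p\neq0$.
\end{lem}
\begin{proof}
Here $\dim X=p+1$, and the weight space of $F_p$ of weight $b\omega_p$ is $X^{\otimes p}$. Let $z\in A_p$ be the projection onto it. For $i<j$, the operator $t_{ij}:=(1-E_{ji}E_{ij})z$ interchanges the $i$-th and $j$-th factors of $X^{\otimes p}$. So $A_p$ contains the symmetrizing idempotent $\sigma$ for the first $p-1$ factors. Its image is $S^{p-1}X\otimes X$.

Identify $X$ with $X^*$, choose dual bases $x_i$, $x_i^*$, and consider the $H$-maps
\begin{align*}
\pi&:S^{p-1}X\otimes X\to S^{p-2}X,& \pi(u\otimes x_i^*)&=\partial u/\partial x_i,\\
\iota&:S^{p-2}X\to S^{p-1}X\otimes X,& \iota(u)&=\sum_ix_iu\otimes x_i^*.
\end{align*}
Then $\pi\iota=(p+1)+(p-2)=-1$. The operator $\sigma Q_{p-1,p}P_{p-1,p}\sigma$ is a nonzero multiple of $\iota\pi$. Hence, for a suitable $\gamma\in k$, the element
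$$
e:=\sigma+\gamma\,\sigma Q_{p-1,p}P_{p-1,p}\sigma
$$
is an idempotent with image $\ker\pi$. A highest weight vector of $\widehat L_p$ is fixed by all $t_{ij}$ and killed by $P_{p-1,p}$, so it is fixed by $e$.

For $0\leq i<p$ we have $\dim S^iX=\binom{p+i}{p}\equiv1\pmod p$. Thus $p$ divides $\dim\ker\pi$, and it remains to show that $\ker\pi$ is indecomposable. As a summand of $X^{\otimes p}$, it is a tilting module \cite[II.E]{J}. Its character is $\chi(p\ve_1)+\chi((p-1)\ve_1+\ve_2)$. If it were decomposable, the Weyl module of highest weight $p\ve_1$ would be tilting, hence simple. This is false, since $L(p\ve_1)=X^{[1]}$.
\end{proof}

Proposition \ref{prop-key} is now proved.

\subsection{Minimal and minimal nontrivial systems}

\begin{proof}[Proof of Theorem \ref{thm-min}]
By Proposition \ref{prop-alg}, a minimal system has the form $\Phi(a)$, and $\Phi(a)$ is minimal if and only if it contains no $\Phi(b)$ with $b\neq a$. If all digits of $a$ lie in $\cD$, this holds by Lemma \ref{lem-digits} and Proposition \ref{prop-key}. Otherwise, obtain $b$ from $a$ by replacing a digit $a_*$ with $0$. Then $\Phi(b)\subsetneq\Phi(a)$ by Lemmas \ref{lem-exc} and \ref{lem-digits}.
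\end{proof}

\begin{cor}
The systems which are minimal among the nontrivial inductive systems of $G$ are the minimal systems $\Phi(a)$ with $a>0$ and the Frobenius twists $\cL^{[j]}$, $j\geq0$.
\end{cor}
\begin{proof}
None of these systems has a proper nontrivial subsystem. Let $\Phi$ be nontrivial. Apply the argument of Proposition \ref{prop-alg} to nonzero highest weights. Either $\Phi\supset\Phi(a)$ with $a>0$, or there is an integer $b>0$ with $L(b\ve_1)\in\Phi_n$ for all $n$.

In the first case, Lemmas \ref{lem-exc} and \ref{lem-digits} give a subsystem from the list. In the second case, let $b_j$ be the digits of $b$. Each $L(b_j\ve_1)$ has a trivial composition factor over $G_{\{2,\dots,n\}}$. If $b_j\neq0$, it also has the factor $L(\ve_1)$, coming from the weight $(b_j-1,1,0,\dots,0)$. By \eqref{eq-st}, $\Phi$ contains $\cL^{[j]}$ for such $j$.
\end{proof}

\section{Classification of bounded inductive systems of $\Sp(\infty)$}

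In this section $G_n=\Sp(2n)$ and $p$ is odd. The \emph{degree} $\deg M$ of a module is its largest weight multiplicity. An inductive system is \emph{bounded} if the degrees of its members are bounded. For $p>7$ the following theorem is known, with an explicit $N$; see \cite{BOS} and the references there. Our proof treats all odd primes at once.

\begin{thm}\label{thm-bdd}
For every $d\geq1$ there is $N=N(d,p)$ such that, for $n\geq N$, the following conditions on a simple $G_n$-module $M$ are equivalent:
\begin{itemize}
\item[(i)] $\deg M\leq d$;
\item[(ii)] $\deg M=1$;
\item[(iii)] $M\simeq\bigotimes_jM_j^{[j]}$, where each $M_j$ is trivial, natural, or a Weil module.
\end{itemize}
\end{thm}

The proof rests on four lemmas. For $x\in\F_p^n$, let $L(x):=L(\lambda)$, where $\lambda$ is the $p$-restricted weight congruent to $x$. Put $d(x):=\deg L(x)$, and let $v$ be a highest weight vector. We normalize the root vectors so that the $E_{ij}$ are the matrix units of $\mathfrak{gl}(n)\subset\mathfrak{sp}(2n)$, and so that $P_{ij}=P_{ji}$, $Q_{ij}=Q_{ji}$ and
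$$
[P_{ij},Q_{ij}]=E_{ii}+E_{jj},\qquad[P_{ij},Q_{il}]=E_{jl},\qquad[E_{ij},Q_{il}]=-Q_{jl}
$$
for distinct $i,j,l$. All $P_{ij}$ annihilate $U(\mathfrak{gl}(n))v$. Also $E_{ij}v=0$ if $i\neq j$ lie in a stretch of consecutive equal entries of $x$.

The first lemma replaces \cite[Lemma 4.6]{GP}. Let $\fg_I$ be the Lie algebra of $G_I$. We call a vector \emph{$I$-singular} if it is killed by the positive root vectors of $\fg_I$.

\begin{lem}\label{lem-mult}
If the weight space $L(x)^\mu$ contains $r$ linearly independent $I$-singular vectors, then $d(x)\geq r\,d(\mu_I\bmod p)$. In particular, $d(x)\geq d(x_I)$.
\end{lem}
\begin{proof}
Let $Y_s$ be the $\fg_I$-submodule generated by the first $s$ vectors. Then $\dim Y_s^\mu=s$. So each $Y_s/Y_{s-1}$ is a nonzero graded highest weight module. Its graded simple quotient is $L(\mu_I\bmod p)$, with a shift of grading independent of $s$.
\end{proof}

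A sequence depending on $m$ will be called \emph{large} if the value of $d(\cdot)$ on it tends to infinity with $m$. Below, $a,b,b'\in\F_p$ and $b\neq a$.

\begin{lem}\label{lem-const}
The sequence $(a^{(m)})$ is large unless $a\in\{0,-\frac12\}$.
\end{lem}
\begin{proof}
The vectors $Q_{12}Q_{34}v$, $Q_{13}Q_{24}v$, $Q_{14}Q_{23}v$ are $\{5,\dots,m\}$-singular. Apply $P_{12}P_{34}$, $P_{13}P_{24}$, $P_{14}P_{23}$ to them. The coefficients of $v$ form a matrix with diagonal entries $4a^2$ and all other entries $-2a$. Its rank is at least $2$ if $2a(2a+1)\neq0$. Then $d(a^{(m)})\geq2d(a^{(m-4)})$.
\end{proof}

\begin{lem}\label{lem-left}
The sequence $(b,a^{(m)})$ is large unless $(b,a)=(1,0)$. The sequence $(b',1,0^{(m)})$ is large.
\end{lem}
\begin{proof}
Suppose that $x$ ends with $a^{(m)}$. Let $i,j$ run over these $m$ positions, and let $t$ be an earlier position. The vectors $w_i:=Q_{ti}E_{i1}v$ have a common weight, and
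$$
P_{tj}w_i=(E_{ji}+\delta_{ij}E_{tt})E_{i1}v=(1+c\,\delta_{ij})E_{j1}v,\qquad c:=a+x_t-\delta_{t1}.
$$
Hence $d(x)\geq m-1$, provided that $c\neq0$ and all $E_{j1}v$ are nonzero.

For $x=(b,a^{(m)})$ take $t=1$. Here $E_{1j}E_{j1}v=(b-a)v$ and $c=a+b-1$. This covers the case $a=0$, $b\neq1$, and the case $a\neq0$, $b=a+1$. For any $b$, the vector $E_{21}v$ is $\{2,\dots,m+1\}$-singular, so $d(b,a^{(m)})\geq d(a+1,a^{(m-1)})$. This covers all $a\neq0$.

For $x=(b',1,0^{(m)})$ take $t=2$. Here $c=1$ and $E_{2j}E_{12}E_{j1}v=-v$.
\end{proof}

\begin{lem}\label{lem-right}
The sequence $(a^{(m)},b)$ is large unless $a\neq0$ and $b=a-1$. If $a\neq0$, the sequence $(a^{(m)},b,b')$ is large.
\end{lem}
\begin{proof}
Let $n$ be the length of the sequence. Suppose first that $a\neq0$. For $1\leq t\leq l:=\lfloor m/2\rfloor$ put $y_t:=E_{n,2t-1}E_{m+1,2t}v$. These vectors are nonzero, because
\begin{align*}
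E_{2t,n}E_{2t-1,n}\,y_t&=(a-b)(a-b-1)v&&\text{if }n=m+1,\\
E_{2t-1,m+1}E_{2t,n}\,y_t&=(b-a)v&&\text{if }n=m+2.
\end{align*}
The vectors $w_t:=(\prod_{s\neq t}Q_{2s-1,2s})y_t$ have a common weight. The operator $\prod_{s\neq t}P_{2s-1,2s}$ sends $w_t$ to $(2a)^{l-1}y_t$, and kills $w_{t'}$ for $t'\neq t$. So the degree is at least $l$.

Now let $a=0$. The vector $E_{m+1,m}v$ is nonzero and $\{1,\dots,m\}$-singular, so $d(0^{(m)},b)\geq d(0^{(m-1)},-1)$. We may therefore take $b=-1$, that is, $\lambda=(p^{(m)},p-1)$. The vectors $u:=Q_{12}v$ and $u':=Q_{1n}E_{n2}v$ have weight $\lambda-\ve_1-\ve_2$. They are $\{3,\dots,n\}$-singular, since no weight of $L(\lambda)$ has a coordinate greater than $p$. They are independent, since $E_{2n}P_{1n}u=v$, $P_{12}u=0$ and $P_{12}u'=v$. Thus $d(0^{(m)},-1)\geq2d(0^{(m-2)},-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
The modules $M_j$ in (iii) have degree $1$, and the coordinates of their weights lie between $-\frac{p-1}2$ and $\frac{p-1}2$. Base $p$ expansions with such digits are unique, so (iii) implies (ii). Clearly (ii) implies (i).

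Assume (i). Every factor in \eqref{eq-st} has degree at most $d$, so we may suppose that $M=L(x)$. Choose $m$ such that the finitely many large sequences in Lemmas \ref{lem-const}--\ref{lem-right} all have $d(\cdot)>d$. None of them is a subsequence of $x$. For $n\geq2mp$, some value $a$ occurs in $x$ at least $2m$ times, and then $a\in\{0,-\frac12\}$. An entry $b\neq a$ has at least $m$ entries $a$ on one of its sides.

If $a=0$, these entries lie to its right by Lemma \ref{lem-right}. Then $b=1$ and $b$ is the first entry, by Lemma \ref{lem-left}. So $M$ is trivial or natural. If $a=-\frac12$, these entries lie to its left by Lemma \ref{lem-left}. Then $b=a-1$ and $b$ is the last entry, by Lemma \ref{lem-right}. So $M$ is a Weil module.
\end{proof}

\begin{cor}
The bounded inductive systems of $\Sp(\infty)$ are the finite unions of systems $\{\bigotimes_{j=0}^lM_j^{[j]}\mid M_j\in(\Psi_j)_n\}$, where each $\Psi_j$ is $\Phi(0)$, $\cL$ or $\Phi(\frac{p-1}2)$.
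\end{cor}
\begin{proof}
By Subsection \ref{ss-small}(d), $\Phi(\frac{p-1}2)$ consists of the Weil modules, so the listed systems are bounded. Conversely, the members of a bounded system $\Phi$ of large rank have the form (iii). Each determines a sequence $(\Psi_j)$, and its composition factors in smaller ranks are exactly the members of the corresponding system. Since levels in $\Phi$ are bounded, finitely many sequences occur. Hence $\Phi$ is the union of the systems whose sequences occur in infinitely many ranks.
\end{proof}

The \emph{hyperalgebra} of $G$ is $U:=\bigcup_{n,r}U_{n,r}$. A $U$-module is a \emph{weight module} if the distributions of the diagonal torus act diagonally on it. The weights are then sequences of $p$-adic integers. We obtain a modular form of \cite[Proposition 4.4]{GP}.

\begin{cor}
A simple weight module $M$ of the hyperalgebra of $\Sp(\infty)$ with bounded weight multiplicities has degree $1$.
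\end{cor}
\begin{proof}
We argue as in \cite[Lemmas 4.1 and 4.2]{GP}. A nonzero weight space $M^\mu$ is a simple module over the weight zero part $U^0$ of $U$. So $U^0$ maps onto $\End M^\mu$, and so does $U^0_{n,r}$ for large $n$ and $r$. Hence one graded composition factor of $U_{n,r}M^\mu$ has a weight space of dimension $\dim M^\mu$. Up to a shift, this factor is a simple $G_n$-module of degree at most $\deg M$. Now apply Theorem \ref{thm-bdd}.
\end{proof}

\section{Maximal ideals of group algebras and hyperalgebras}

We return to $G=\Sp(\infty)$ or $\Spin(\infty)$, with $p$ arbitrary.

\subsection{Maximal ideals of group algebras}
Let $K\subset k$ be an algebraic extension of $\F_p$, finite or infinite. The group $G(K)$ is the directed union of the finite groups $G_n(\F_q)$ with $\F_q\subset K$. Put $\Sigma:=\Gal(K/\F_p)$. For a finitely supported function $\ba:\Sigma\to\{0,\dots,p-1\}$ set
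$$
L_n(\ba):=\bigotimes_{\sigma\in\Sigma}L(\ba(\sigma)\omega_n)^\sigma,
$$
where the superscript denotes the twist of a $G_n(K)$-module by $\sigma$. The composition factors of the modules $L_N(\ba)$ over the groups $G_n(\F_q)$ form an inductive system $\Theta(\ba)$.

\begin{thm}\label{thm-grp}
The map $\ba\mapsto I(\Theta(\ba))$ is a bijection from the finitely supported functions $\Sigma\to\cD$ to the maximal ideals of the group algebra $kG(K)$.
\end{thm}
\begin{proof}
We first show that every inductive system $\Theta$ contains some $\Theta(\ba)$. For finite $K$ this is Proposition \ref{prop-fin}. Otherwise write $K$ as an increasing union of fields $\F_{q_i}$. For each $i$, that proposition gives $c_i<q_i$ such that $\Theta$ contains the $G_n(\F_{q_i})$-module $L(c_i\omega_n)$ for all $n$.

\emph{Step 1: the number of nonzero digits of $c_i$ is bounded.} After passing to a subsequence, $L(c_i\omega_n)=\bigotimes_{t=1}^lL(b_t\omega_n)^{\sigma_{t,i}}$, where $l$ and the digits $b_t$ do not depend on $i$. As $\Sigma$ is compact and metrizable, we may assume that $\sigma_{t,i}$ converges to some $\sigma_t$. Then $\Theta$ contains all composition factors of $\bigotimes_tL(b_t\omega_n)^{\sigma_t}$ over the groups $G_n(\F_q)$.

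If $\sigma_t=\sigma_u$ with $t\neq u$, replace the product of these two factors by its subquotient $L((b_t+b_u)\omega_n)^{\sigma_t}$, and expand this by \eqref{eq-st}. Either $\sum b_t$ decreases, or it stays the same and $l$ decreases. So the process ends with $L_n(\ba)$ for some $\ba$ independent of $n$.

\emph{Step 2: the number of nonzero digits of $c_i$ is unbounded.} Let $\Gamma=G_n(\F_q)$ with $n\geq3$ odd, and let $Z$ be its center. The group $\Gamma$ is perfect, $\Gamma/Z$ is simple, and $|Z|\leq2$. Let $Y$ be a nontrivial simple $\Gamma$-module. Then $Y\otimes Y$ is a faithful $\Gamma/Z$-module with a trivial composition factor. The matrix coefficients of its tensor powers span all functions on $\Gamma/Z$. Hence, for large $l$, every simple $\Gamma/Z$-module is a composition factor of $Y^{\otimes2l}$.

There are finitely many choices of $Y$. So, for some $i$, the restriction of $L(c_i\omega_n)$ to $\Gamma$ has the form $Y^{\otimes2l}\otimes Y'$ with such an $l$. The group $Z$ acts on $Y'$ by a character. Let $S$ be a simple $\Gamma$-module with the same central character. Since $S\subset(S\otimes Y'^*)\otimes Y'$, we have $S\prec Y^{\otimes2l}\otimes Y'$, so $S$ belongs to $\Theta$. As $n$ is odd, we can take $S=L(0)$ or $S=L(\omega_n)$. One of the two choices is possible for a cofinal family of groups $\Gamma$, and this gives the required $\ba$.

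\emph{Step 3: inclusions.} Given $\ba$ and $\mathbf b$, choose $\F_q\subset K$ so large that the elements of the union of their supports have distinct restrictions to $\F_q$. Over the groups $G_n(\F_q)$, the two systems are then the restrictions of $\Phi(a)$ and $\Phi(b)$, where $a,b<q$ have the values of $\ba$, $\mathbf b$ as digits. All members of $\Phi(a)$ and $\Phi(b)$ are $q$-restricted. By Lemma \ref{lem-digits}, $\Theta(\mathbf b)\subset\Theta(\ba)$ if and only if $\Phi(\mathbf b(\sigma))\subset\Phi(\ba(\sigma))$ for all $\sigma$.

By Proposition \ref{prop-key} and Lemma \ref{lem-exc}, the minimal systems are therefore the $\Theta(\ba)$ with values in $\cD$, and they are pairwise distinct. Lemma \ref{lem-ideal} finishes the proof.
\end{proof}

\begin{cor}
Let $q=p^f$. Each of the algebras $k\Sp(\infty,\F_q)$ and $k\Spin(\infty,\F_q)$ has exactly $(p-1)^f$ maximal ideals if $p$ is odd, and exactly $q$ if $p=2$. For odd $p$, the group algebra of $\Omega(\infty,\F_q)=\Spin(\infty,\F_q)/\{\pm1\}$ has exactly $(p-1)^f/2$ maximal ideals.
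\end{cor}
\begin{proof}
Only the last claim needs comment. The central involution acts on the members of $\Theta(\ba)$ by $(-1)^{\sum\ba(\sigma)}$, and exactly half of the elements of $\cD$ are even.
\end{proof}

For odd $p$ the maximal ideals have a closed form. For $g\in G_n$ put
$$
\tau(g):=\begin{cases}\det\big((1+g)/2\big)&\text{in type }C,\\ 2^{-n}\operatorname{tr}(g,L(\omega_n))&\text{in type }B.\end{cases}
$$
This does not depend on $n$. Extend $\tau_\ba(g):=\prod_\sigma\sigma(\tau(g))^{\ba(\sigma)}$ linearly to a trace on $kG(K)$.

\begin{prop}
Let $p$ be odd, and let $\ba$ take values in $\cD$. Then
$$
I(\Theta(\ba))=\{x\in kG(K)\mid\tau_\ba(xy)=0\text{ for all }y\in kG(K)\}.
$$
\end{prop}
\begin{proof}
The right-hand side is a proper ideal. By maximality, it suffices to show that $\tau_\ba$ vanishes on $I(\Theta(\ba))$.

Let $\Delta$ be the diagonal matrix coefficient of the $G_{2n}$-module $L(\omega_{2n})$ at its highest weight. The corresponding coefficient of $L(a\omega_{2n})$ is $\Delta^a$, since the two functions agree on the big cell. We claim that $\tau|_{G_n}$ is proportional to $h\mapsto\Delta(g_1hg_2)$ for some $g_1,g_2\in G_{2n}$. Let $V^-$ be the natural $G_n$-module $V$ with its form negated. The graphs of $1$ and $-1$ are maximal isotropic subspaces of $V\oplus V^-$.

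In type $C$, the function $\Delta(g_1hg_2)$ is proportional to $\ell_1\wedge h\ell_2$, where $\ell_1,\ell_2$ are the Pl\"ucker vectors of two Lagrangian subspaces, and any two can occur. The two graphs give $\det(1+h)$.

In type $B$, the two graphs lie in opposite families. They give pure spinors in the two mutually dual half-spin modules of $\Spin(V\oplus V^-)$. These modules restrict to $L(\omega_{2n})$ over $G_{2n}$, which is transitive on the lines of pure spinors. Over $G_n\times G_n$ they restrict to $\End L(\omega_n)$. Both spinors are fixed by the diagonal $G_n$. By Schur's lemma they are, up to scalars, the identity operator and the trace. This proves the claim.

It follows that the restriction of $\tau_\ba$ to $G_n(\F_q)$ is a matrix coefficient of $L_{2n}(\ba)$. It is also a multiple of the trace function of a module, since $\det(1+g)$ is the trace on $\Lambda^\cdot V$. Write it as $\sum_Sc_S\operatorname{tr}_S$ over the simple modules $S$. If $S$ is not in $\Theta(\ba)$, a primitive idempotent $e_S$ belonging to $S$ kills $L_{2n}(\ba)$, so $c_S=\tau_\ba(e_S)=0$. Hence $\tau_\ba$ vanishes on $I(\Theta(\ba))$.
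\end{proof}

\subsection{Maximal ideals of hyperalgebras}
For $a\in\Z_p$, let $a_{<r}$ be the integer formed by its first $r$ digits. By Lemma \ref{lem-digits}, the sets $\Theta(a)_{n,r}:=\Phi(a_{<r})_n$ form an inductive system for the algebras $U_{n,r}$.

\begin{thm}\label{thm-hyp}
The map $a\mapsto I(\Theta(a))$ is a bijection from the $p$-adic integers with all digits in $\cD$ to the maximal ideals of the hyperalgebra $U=\bigcup_{n,r}U_{n,r}$. For fixed $r$, the algebra $\bigcup_nU_{n,r}$ has exactly $|\cD|^r$ maximal ideals.
\end{thm}
\begin{proof}
Let $\Theta$ be an inductive system. Let $C_{n,r}$ be the set of $a\in\Z_p$ with $L(a_{<r}\omega_n)\in\Theta_{n,r}$. These sets are closed, and they decrease as $n$ and $r$ grow.

They are also nonempty. Indeed, take $L(\lambda)\in\Theta_{N,r}$ with $N\geq np^r$, and choose $n$ coordinates of $\lambda$ whose differences are divisible by $p^r$. This subsequence has the form $b\omega_n+p^r\nu$, with $0\leq b<p^r$ and $\nu$ dominant. Over $U_{n,r}$, the module $L(b\omega_n+p^r\nu)$ is a sum of copies of $L(b\omega_n)$. So $b\in C_{n,r}$ by Lemma \ref{lem-del}.

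By compactness, $\Theta\supset\Theta(a)$ for some $a$. Inclusions among the systems $\Theta(a)$ are decided digit by digit, by Lemma \ref{lem-digits}. The first claim now follows from Proposition \ref{prop-key} and Lemmas \ref{lem-exc} and \ref{lem-ideal}. The same argument with $r$ fixed gives the second.
\end{proof}

\subsection{A concluding remark}
In type $C$, the $p$-adic integer $-\frac12$ has all digits equal to $\frac{p-1}2$. The corresponding ideal in Theorem \ref{thm-hyp} is the modular counterpart of the annihilator of the Shale--Weil modules in \cite[\S7.2]{GP}. Our results do not classify all inductive systems, or all primitive ideals. Already for the fundamental modules of symplectic groups there is an infinite family of further systems depending on the powers of $p$ \cite{BS2}, and we do not know how to describe their analogues at higher levels.

\begin{thebibliography}{BEEO}

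\bibitem[AR]{AR} A.~M. Adamovich, G.~L. Rybnikov, Tilting modules for classical groups and Howe duality in positive characteristic, Transform. Groups 1 (1996), 1--34.

\bibitem[BK]{BK} A.~A. Baranov, A.~S. Kleshchev, Maximal ideals of modular group algebras of the finitary symmetric and alternating groups, Trans. Amer. Math. Soc. 351 (1999), 595--617.

\bibitem[BOS]{BOS} A.~A. Baranov, A.~A. Osinovskaya, I.~D. Suprunenko, Modular representations of the special linear groups with small weight multiplicities, J. Algebra 397 (2014), 225--251.

\bibitem[BS1]{BS1} A.~A. Baranov, I.~D. Suprunenko, Minimal inductive systems of modular representations for naturally embedded algebraic and finite groups of type $A$, Comm. Algebra 29 (2001), 3117--3134.

\bibitem[BS2]{BS2} A.~A. Baranov, I.~D. Suprunenko, Branching rules for modular fundamental representations of symplectic groups, Bull. London Math. Soc. 32 (2000), 409--420.

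\bibitem[BC]{BC} D.~J. Benson, J.~F. Carlson, Nilpotent elements in the Green ring, J. Algebra 104 (1986), 329--350.

\bibitem[BEEO]{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, Semisimplification of the category of tilting modules for $GL_n$, Adv. Math. 375 (2020), 107331.

\bibitem[F]{F} S. Foulle, Characters of the irreducible representations with fundamental highest weight for the symplectic group in characteristic $p$, preprint, 2005.

\bibitem[GP]{GP} D. Grantcharov, I. Penkov, Simple bounded weight modules of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$, arXiv:1807.01899.

\bibitem[Ho]{Ho} R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[J]{J} J.~C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[MP]{MP} O. Mathieu, G. Papadopoulo, A character formula for a family of simple modular representations of $GL_n$, Comment. Math. Helv. 74 (1999), 280--296.

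\bibitem[NPV]{NPV} D.~K. Nakano, B.~J. Parshall, D.~C. Vella, Support varieties for algebraic groups, J. Reine Angew. Math. 547 (2002), 15--49.

\bibitem[Se]{Se} G.~M. Seitz, The maximal subgroups of classical algebraic groups, Mem. Amer. Math. Soc. 67 (1987), no. 365.

\bibitem[St]{St} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963), 33--56.

\bibitem[Z]{Z} A.~E. Zalesskii, Group rings of simple locally finite groups, in: Finite and locally finite groups (Istanbul, 1994), Kluwer, 1995, 219--246.

\bibitem[ZS]{ZS} A.~E. Zalesskii, I.~D. Suprunenko, Representations of dimension $(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field of characteristic $p$, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1987), no. 6, 9--15.

\bibitem[Zh]{Zh} A.~G. Zhilinskii, Coherent systems of representations of inductive families of simple complex Lie algebras, preprint, Minsk, 1990.

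\end{thebibliography}

\end{document}
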